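\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\SG}{\mathfrak S}
\newcommand{\V}{\mathcal V}
\newcommand{\YS}{\hat{\mathscr S}}
\newcommand{\Pt}{\mathsf P}
\newcommand{\Qt}{\mathsf Q}
\newcommand{\hP}{\hat{\mathsf P}}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\rw}{\mathsf w}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SIT}{\mathrm{SIT}}
\newcommand{\SET}{\mathrm{SET}}
\newcommand{\SYCT}{\mathrm{SYCT}}

\title[A short proof of the distinguished filtration theorem]{A short proof that the $0$-Hecke modules for dual immaculate functions have distinguished filtrations}
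\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Oh proved that the $0$-Hecke module $\V_\alpha$ attached to a dual immaculate quasisymmetric function has a filtration whose successive quotients have Young quasisymmetric Schur functions as their characteristics. We give a short proof that relies only on textbook properties of the Robinson--Schensted correspondence. The idea is to write a second copy of part of the first column of a tableau in front of its reading word, and to filter by the ordinary recording tableaux of the resulting words. The positivity theorem of Allen, Hallam, and Mason is not assumed, and follows as a consequence. We also recover the companion theorem for extended Schur functions and the indecomposable modules for Young quasisymmetric Schur functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_n(0)$ be the $0$-Hecke algebra of the symmetric group $\SG_n$. The quasisymmetric characteristic $\ch$ of \cite{DKLT} records the composition factors of an $H_n(0)$-module as a sum of fundamental quasisymmetric functions. When $\ch([M])$ is a positive sum of elements of some other basis, one may ask whether $M$ has a submodule series that accounts for this sum. Following Kim, Lee, and Oh \cite{KLO}, a series
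\[
0=M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_m=M
\]
is called a \emph{distinguished filtration} with respect to the basis if every $\ch([M_k/M_{k-1}])$ is a basis element. Positivity alone does not guarantee that such a series exists \cite[Example 6.6]{KLO}.

Berg, Bergeron, Saliola, Serrano, and Zabrocki introduced the dual immaculate quasisymmetric functions $\SG^*_\alpha$ \cite{BBSSZ1} and constructed modules $\V_\alpha$ with $\ch([\V_\alpha])=\SG^*_\alpha$ \cite{BBSSZ2}. Allen, Hallam, and Mason \cite{AHM} showed that $\SG^*_\alpha$ is a positive sum of Young quasisymmetric Schur functions $\YS_\beta$. Lee and Oh \cite[Theorem 4.7]{LO} then proved that, for every composition $\alpha$ of $n$, the module $\V_\alpha$ has a distinguished filtration with respect to $\{\YS_\beta\mid\beta\models n\}$.

The proof in \cite{LO}, which is the only earlier one we know, has four main ingredients. Mason's analogue of the Robinson--Schensted--Knuth algorithm \cite{Mason1} divides $\SG_n$ into classes. The bijection of \cite{AHM} shows that the basis of $\V_\alpha$ is a union of classes. Ta\c{s}k\i n's results on the weak order \cite{Taskin} compare classes with different partition shapes. Finally, a new analogue of Greene's theorem \cite[Theorem 3.15]{LO}, based on extremal sets of initial entries of increasing subsequences, compares classes with the same partition shape.

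The purpose of this paper is to prove the theorem without any of these four ingredients. We keep the classes of Lee and Oh, and the plan of filtering by recording tableaux, which comes from \cite{KLO}. What is new is a description of the classes by ordinary recording tableaux alone.

In Section~\ref{sec:double}, we take a permutation $w$ whose insertion tableau has first column $x_1<\cdots<x_l$, and consider the words
\[
x_lx_{l-1}\cdots x_j\,w\qquad(1\le j\le l+1).
\]
One computation with column insertion (Lemma~\ref{lem:insert}) shows that the permutations for which these words have prescribed recording tableaux contribute exactly one function $\YS_\beta$ (Proposition~\ref{prop:class}).

In Section~\ref{sec:filt}, we apply the classical theorem of Greene to these words. Their decreasing subsequences show that the basis of $\V_\alpha$ is a union of classes. Their increasing subsequences show that $H_n(0)$ moves the classes in one direction only. This proves the theorem (Theorem~\ref{thm:main}). The same argument treats the modules $X_\alpha$ for extended Schur functions, for all $\alpha$ covered by \cite[Theorem 4.10]{LO}.

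In Section~\ref{sec:Y}, we recover the indecomposable module with characteristic $\YS_\alpha$ of \cite[Theorem 5.1]{LO}. Section~\ref{sec:remarks} discusses related work.

\section{Preliminaries}

Throughout, $n$ is a positive integer and $[n]=\{1,\dots,n\}$.

\subsection{Compositions and their diagrams}

We write $\alpha\models n$ if $\alpha=(\alpha_1,\dots,\alpha_l)$ is a composition of $n$. Its decreasing rearrangement is $\lambda(\alpha)$, and $\mathrm{set}(\alpha)=\{\alpha_1+\cdots+\alpha_j\mid 1\le j<l\}$. The diagram of $\alpha$ has $\alpha_r$ left-justified cells in the $r$th row from the bottom, and $(r,c)$ denotes the cell in row $r$ and column $c$. Young tableaux are drawn in the same way. In examples we list the rows from bottom to top, separated by slashes.

\subsection{The $0$-Hecke algebra and the quasisymmetric characteristic}

The $\C$-algebra $H_n(0)$ has generators $\pi_1,\dots,\pi_{n-1}$, subject to $\pi_i^2=\pi_i$ and the braid relations. Its irreducible modules $\mathbf F_I$ are one-dimensional and indexed by the subsets $I\subseteq[n-1]$ \cite{Norton}. On $\mathbf F_I$, the generator $\pi_i$ acts as $0$ if $i\in I$ and as $1$ otherwise. For a finite-dimensional module $M$, the characteristic $\ch([M])$ is the sum of the fundamental quasisymmetric functions $F_I$ over the composition factors $\mathbf F_I$ of $M$.

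For $w\in\SG_n$ in one-line notation, let $\Des_L(w)$ be the set of $i$ such that $i+1$ precedes $i$ in $w$.

\subsection{Tableaux and related $0$-Hecke modules}

A \emph{standard immaculate tableau} of shape $\alpha\models n$ is a bijective filling of the diagram of $\alpha$ with $[n]$ whose rows increase to the right and whose first column increases upward. They form the set $\SIT(\alpha)$. The module $\V_\alpha$ of \cite{BBSSZ2} has basis $\SIT(\alpha)$ and action
\[
\pi_i\cdot T=
\begin{cases}
T&\text{if $i$ is weakly above $i+1$ in $T$},\\
0&\text{if $i$ and $i+1$ are both in the first column of $T$},\\
s_iT&\text{otherwise},
\end{cases}
\]
where $s_i$ exchanges the entries $i$ and $i+1$. The \emph{reading word} $\rw(T)\in\SG_n$ lists the rows of $T$ from left to right, beginning with the top row. Thus $\pi_i\cdot T=T$ if and only if $i\notin\Des_L(\rw(T))$.

A tableau $\tau\in\SIT(\beta)$ is a \emph{standard Young composition tableau} if it obeys the following \emph{triple rule}: whenever $r<r'$ and $\tau(r',k)<\tau(r,k+1)$, the cell $(r',k+1)$ exists and $\tau(r',k+1)<\tau(r,k+1)$. These tableaux form the set $\SYCT(\beta)$. If $\tau$ is such a tableau or a standard Young tableau, let $\Des(\tau)$ be the set of $i$ such that $i+1$ is weakly left of $i$. The \emph{Young quasisymmetric Schur function} is \cite[Proposition 5.2.2]{LMvW}
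\begin{equation}\label{eq:YS}
\YS_\beta=\sum_{\tau\in\SYCT(\beta)}F_{\Des(\tau)}.
\end{equation}

The next lemma is Mason's column-sorting bijection \cite{Mason1}; see also \cite{LMvW}. We include its proof for completeness.

\begin{lemma}\label{lem:sort}
Sorting each column is a bijection from $\bigsqcup_{\beta\models n}\SYCT(\beta)$ to the set of standard Young tableaux with $n$ cells. It preserves $\Des$, and it sends tableaux of shape $\beta$ to tableaux of shape $\lambda(\beta)$.
\end{lemma}

\begin{proof}
A standard immaculate tableau is built by placing $1,\dots,n$ in turn, each entry either opening a new top row or extending a row. The triple rule says exactly that an entry placed in column $k+1>1$ extends the topmost row of current length $k$. Hence a standard Young composition tableau is determined by the sequence $c_1,\dots,c_n$, where $c_t$ is the column of $t$. A sequence occurs if and only if, whenever $c_t=k+1>1$, a row of length $k$ is available, that is, $k$ appears more often than $k+1$ among $c_1,\dots,c_{t-1}$. These are also the column sequences of standard Young tableaux. The descent set and the column lengths depend only on the sequence.
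\end{proof}

\subsection{The Robinson--Schensted correspondence}

For a word $u$ in the positive integers, let $\Pt(u)$ be its row-insertion tableau and $\sh(u)$ the shape of $\Pt(u)$. Let $\Qt(u)$ be its standard recording tableau, whose entries $1,\dots,t$ fill the shape of the prefix of $u$ of length $t$. We use the following classical facts; see \cite[Chapters 1--4 and Appendix A]{Fulton} and \cite[Section 7.23]{Stanley}.

\begin{enumerate}
\item[(R1)] The map $w\mapsto(\Pt(w),\Qt(w))$ is a bijection from $\SG_n$ to pairs of standard Young tableaux of equal shape with $n$ cells. We have $\Des_L(w)=\Des(\Pt(w))$, and $\Qt(w)$ determines the positions $t$ with $w_t>w_{t+1}$. Deleting all letters larger than a given number commutes with $\Pt$.

\item[(R2)] (Schensted, Greene \cite{Greene}.) The number of rows of $\sh(u)$ is the largest length of a strictly decreasing subsequence of $u$. The total length of the first $k$ rows is the largest total length of $k$ disjoint weakly increasing subsequences of $u$.

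\item[(R3)] For a letter $x$, the tableau $\Pt(xu)$ is obtained by column-inserting $x$ into $\Pt(u)$. Here a letter $a$ entering a column replaces the smallest entry $\ge a$, which is \emph{bumped} into the next column. If there is no such entry, $a$ is put on top of the column and the insertion stops.

\item[(R4)] (Sch\"utzenberger.) Two words of equal length have the same recording tableau if and only if, for every $t$, their suffixes of length $t$ have the same shape. Indeed, the shapes of the suffixes of $u$ encode the evacuation of $\Qt(u)$, and evacuation is an involution.
\end{enumerate}

\section{Doubling the first column}\label{sec:double}

For $w\in\SG_n$, let $\hP(w)$ be the standard Young composition tableau that has the same column sets as $\Pt(w)$, as given by Lemma~\ref{lem:sort}. Let $\beta(w)$ be its shape.

\begin{definition}
Let $x_1<\cdots<x_l$ be the first column of $\Pt(w)$. Put
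\[
w^{(j)}:=x_lx_{l-1}\cdots x_j\,w\quad(1\le j\le l),\qquad w^{(l+1)}:=w,
\]
and
\[
\QQ(w):=\bigl(\Qt(w^{(1)}),\dots,\Qt(w^{(l+1)})\bigr).
\]
A \emph{class} is a nonempty fiber of the map $\QQ$ on $\SG_n$.
\end{definition}

The following lemma is the key to our proof.

\begin{lemma}\label{lem:insert}
Let $\beta(w)=(\beta_1,\dots,\beta_l)$, fix $1\le j\le l$, and let $\mu=\lambda((\beta_j,\dots,\beta_l))$. If $x_j,x_{j+1},\dots,x_l$ are column-inserted into $\Pt(w)$ in this order, then the $i$th insertion creates a cell in column $\mu_i+1$.
\end{lemma}

\begin{proof}
Let $A_k$ be the set of entries of $\hP(w)$ that lie in column $k$ and in rows $j,\dots,l$. We claim that the $i$th insertion bumps an entry from column $k$ if and only if $i\le|A_k|$, and that this entry is the $i$th smallest element of $A_k$. Since $i\le|A_k|$ is equivalent to $k\le\mu_i$, the claim proves the lemma.

For $k=1$ the claim holds because each inserted letter bumps its own copy. Assume it for $k$, and write
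\[
A_k=\{a_1<\cdots<a_p\},\qquad A_{k+1}=\{b_1<\cdots<b_q\},
\]
with $b_i:=\infty$ for $q<i\le p$. Let $C$ be the set of the other entries in column $k+1$. They lie below row $j$ in $\hP(w)$. For $1\le i\le p$ we have two facts.
\begin{itemize}
\item $a_i<b_i$. Indeed, if $i\le q$, the left neighbors of $b_1,\dots,b_i$ in $\hP(w)$ are $i$ elements of $A_k$ smaller than $b_i$.
\item No $c\in C$ satisfies $a_i<c<b_i$. Indeed, if $a_i<c$, the triple rule gives each of $a_1,\dots,a_i$ a right neighbor smaller than $c$, so $b_i<c$.
\end{itemize}
By induction on $i$, when $a_i$ enters column $k+1$, that column consists of $a_1,\dots,a_{i-1}$, of $b_i,\dots,b_q$, and of $C$. By the two facts, $a_i$ bumps $b_i$ if $i\le q$ and comes to rest otherwise. This is the claim for $k+1$.
\end{proof}

\begin{example}
Let $w=453612$. Then $\Pt(w)=126/35/4$ and $\hP(w)=12/3/456$, so $\beta(w)=(2,1,3)$. For $j=2$ we have $\mu=(3,1)$. Inserting $3$ bumps $3,5,6$ in turn and creates a cell in column $4$. Inserting $4$ then bumps $4$ and creates a cell in column $2$.
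\end{example}

\begin{proposition}\label{prop:class}
For $v,w\in\SG_n$, we have $\QQ(v)=\QQ(w)$ if and only if $\Qt(v)=\Qt(w)$ and $\beta(v)=\beta(w)$. Consequently, if $K$ is the class of $w$, then
\[
\sum_{v\in K}F_{\Des_L(v)}=\YS_{\beta(w)}.
\]
\end{proposition}

\begin{proof}
The tuple $\QQ(w)$ contains $\Qt(w)$. By (R3) and Lemma~\ref{lem:insert}, the columns of the cells of $\sh(w^{(j)})/\sh(w)$ form the multiset $\{\beta_j+1,\dots,\beta_l+1\}$. These multisets, for all $j$, determine $\beta(w)$.

Conversely, a suffix of $w^{(j)}$ is either a suffix of $w$ or a word $x_m\cdots x_jw$. The shapes of the former are determined by $\Qt(w)$, by (R4). The shapes of the latter are determined by $\beta(w)$, by (R3) and Lemma~\ref{lem:insert}. Applying (R4) again, we see that $\Qt(w)$ and $\beta(w)$ determine every $\Qt(w^{(j)})$.

By (R1) and Lemma~\ref{lem:sort}, $v\mapsto\hP(v)$ is therefore a bijection from $K$ to $\SYCT(\beta(w))$ with $\Des_L(v)=\Des(\hP(v))$. The formula follows from \eqref{eq:YS}.
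\end{proof}

\section{Distinguished filtrations of $\V_\alpha$ and $X_\alpha$}\label{sec:filt}

Fix $\alpha=(\alpha_1,\dots,\alpha_l)\models n$.

\subsection{The modules $\V_\alpha$}

We first show that the reading words of the tableaux in $\SIT(\alpha)$ form a union of classes.

\begin{lemma}\label{lem:closed}
Let $T\in\SIT(\alpha)$ and $w=\rw(T)$.
\begin{enumerate}
\item[(1)] The tableaux $T$ and $\Pt(w)$ have the same first column.
\item[(2)] If $v\in\SG_n$ and $\QQ(v)=\QQ(w)$, then $v=\rw(T')$ for some $T'\in\SIT(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1) and (R2), the following holds for every permutation $u$.
\begin{itemize}
\item[($*$)] The number of entries $\le t$ in the first column of $\Pt(u)$ is the largest length of a decreasing subsequence of $u$ with all letters $\le t$.
\end{itemize}

(1) Suppose that exactly $j$ entries in the first column of $T$ are $\le t$. They form a decreasing subsequence of $w$. All letters $\le t$ lie in the lowest $j$ rows, and a decreasing subsequence meets each row at most once. So the length in ($*$) is $j$. Since $t$ is arbitrary, (1) follows.

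(2) Write $w=R_l\cdots R_1$, where $R_j$ is the $j$th row of $T$. By (1), $R_j$ begins with $x_j$. Since $\Qt(v)=\Qt(w)$, (R1) gives $v=R'_l\cdots R'_1$ with $R'_j$ increasing of length $\alpha_j$. Let $y_1<\cdots<y_l$ be the first column of $\Pt(v)$. It suffices to show that $R'_j$ begins with $y_j$.

The prefix $x_l\cdots x_jR_l\cdots R_j$ of $w^{(j)}$ is the union of the weakly increasing subsequences $x_mR_m$ for $j\le m\le l$. So it has no strictly decreasing subsequence of length $l-j+2$. The prefix $y_l\cdots y_jR'_l\cdots R'_j$ of $v^{(j)}$ has the same shape, so by (R2) it has none either. Hence all letters of $R'_j$ are $\ge y_j$, for every $j$.

It follows that the letters $\le y_j$ all lie in $R'_j,\dots,R'_1$. By ($*$) they contain a decreasing subsequence of length $j$, which must meet each of these $j$ increasing words. Thus $R'_j$ has a letter $\le y_j$, and so it begins with $y_j$.
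\end{proof}

For standard Young tableaux $Q,Q'$ of equal size, write $Q\trianglelefteq Q'$ if, for every $t$, the shape filled by $1,\dots,t$ in $Q$ is dominated by the shape filled by $1,\dots,t$ in $Q'$. This is a partial order, and we extend it componentwise to tuples.

\begin{lemma}\label{lem:monotone}
If $T\in\SIT(\alpha)$ and $\pi_i\cdot T=s_iT$, then $\QQ(\rw(T))\trianglelefteq\QQ(\rw(s_iT))$.
\end{lemma}

\begin{proof}
The entry $i+1$ lies in a higher row of $T$ than $i$. If $i$ were in the first column, the row containing $i+1$ would have to begin with $i+1$, and then $\pi_i\cdot T=0$. So $i$ is not in the first column.

By Lemma~\ref{lem:closed}(1), the letter $i$ therefore occurs only once in $\rw(T)^{(j)}$, after all occurrences of $i+1$. By the same lemma, exchanging the values $i$ and $i+1$ turns $\rw(T)^{(j)}$ into $\rw(s_iT)^{(j)}$. No weakly increasing subsequence of $\rw(T)^{(j)}$ contains both values, so every such subsequence stays weakly increasing under the exchange. Now apply (R2) to each prefix.
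\end{proof}

We can now prove the theorem of Lee and Oh.

\begin{theorem}\label{thm:main}
For every $\alpha\models n$, the module $\V_\alpha$ has a distinguished filtration with respect to $\{\YS_\beta\mid\beta\models n\}$.
\end{theorem}

\begin{proof}
Let $\QQ_1,\dots,\QQ_m$ be the distinct values of $\QQ(\rw(T))$ for $T\in\SIT(\alpha)$, numbered so that $\QQ_a\trianglelefteq\QQ_b$ implies $a\ge b$. Put
\[
B_k:=\{T\in\SIT(\alpha)\mid\QQ(\rw(T))=\QQ_k\},\qquad M_k:=\C(B_1\sqcup\cdots\sqcup B_k).
\]
By Lemma~\ref{lem:monotone}, $0=M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_m=\V_\alpha$ is a series of submodules.

The quotient $M_k/M_{k-1}$ has basis $B_k$. The generator $\pi_i$ fixes $T\in B_k$ if $i\notin\Des_L(\rw(T))$. Otherwise it sends $T$ to $0$ or to a tableau whose reading word has fewer inversions. Ordering $B_k$ by the number of inversions thus gives a composition series, and
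\[
\ch([M_k/M_{k-1}])=\sum_{T\in B_k}F_{\Des_L(\rw(T))}.
\]
By Lemma~\ref{lem:closed}(2), $\rw$ maps $B_k$ bijectively onto a whole class. By Proposition~\ref{prop:class}, the sum is a Young quasisymmetric Schur function.
\end{proof}

\begin{example}
For $\alpha=(3,1)$, the basis of $\V_\alpha$ is
\[
123/4\ \xrightarrow{\ \pi_3\ }\ 124/3\ \xrightarrow{\ \pi_2\ }\ 134/2.
\]
The reading words $4123$, $3124$, $2134$ have the same recording tableau. The words $w^{(2)}$ are $44123$, $33124$, $22134$, with shapes $(3,2)$, $(3,2)$, $(4,1)$. We obtain the filtration $0\subsetneq\C\{134/2\}\subsetneq\V_\alpha$, whose quotients have characteristics $\YS_{(1,3)}$ and $\YS_{(3,1)}$.
\end{example}

\subsection{The modules $X_\alpha$}

Let $\SET(\alpha)$ be the set of $T\in\SIT(\alpha)$ in which every column increases upward. Searles's module $X_\alpha$ \cite{Searles}, whose characteristic is an extended Schur function, has basis $\SET(\alpha)$. On it, $\pi_i\cdot T$ is $T$, $0$, or $s_iT$ according as $i$ is strictly left of $i+1$, in the same column as $i+1$, or strictly right of $i+1$.

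A composition is a shuffle of a partition and some $(1^k)$ exactly when its parts larger than $1$ weakly decrease.

\begin{lemma}\label{lem:SET}
If $T\in\SET(\alpha)$, then $\sh(\rw(T))=\lambda(\alpha)$. If the parts of $\alpha$ larger than $1$ weakly decrease, then no other $T\in\SIT(\alpha)$ has this property.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(\alpha)$. For $T\in\SET(\alpha)$, the rows are increasing subsequences of $\rw(T)$ and the columns are decreasing ones. So $k$ increasing subsequences contain at most $k$ letters from each column, hence at most $\lambda_1+\cdots+\lambda_k$ letters in all. The $k$ longest rows attain this bound. Now apply (R2).

For the second assertion, let $r_1<r_2<\cdots$ index the rows of length at least $2$, so that $\alpha_{r_k}=\lambda_k$. If $T\notin\SET(\alpha)$, then $T(r_k,c)>T(r_{k+1},c)$ for some $k$ and some $c\ge2$. Then
\[
T(r_{k+1},1)\cdots T(r_{k+1},c)\,T(r_k,c)\cdots T(r_k,\lambda_k)
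\]
is an increasing subsequence of $\rw(T)$ of length $\lambda_k+1$, disjoint from rows $r_1,\dots,r_{k-1}$. By (R2), $\sh(\rw(T))\ne\lambda$.
\end{proof}

\begin{theorem}\label{thm:X}
If $\alpha\models n$ is a shuffle of a partition and $(1^k)$ for some $k\ge0$, then $X_\alpha$ has a distinguished filtration with respect to $\{\YS_\beta\mid\beta\models n\}$.
\end{theorem}

\begin{proof}
The shape is constant on each class. So by Lemmas~\ref{lem:closed}(2) and~\ref{lem:SET}, the reading words of the tableaux in $\SET(\alpha)$ form a union of classes.

Let $T\in\SET(\alpha)$, with $i=T(r,c)$ and $i+1=T(r',c')$. If $c<c'$ and $r<r'$, then $i<T(r',c)<i+1$. If $c\ge c'$ and $r\ge r'$, then $i+1\le T(r,c')\le i$. Both are impossible, so $i$ is strictly left of $i+1$ exactly when it is weakly above $i+1$. Hence $\pi_i$ fixes $T$ in $X_\alpha$ exactly when it does so in $\V_\alpha$, and otherwise $\pi_i\cdot T$ is $0$ or is the same as in $\V_\alpha$. The proof of Theorem~\ref{thm:main} now applies with $\SET(\alpha)$ in place of $\SIT(\alpha)$.
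\end{proof}

\section{Indecomposable modules for Young quasisymmetric Schur functions}\label{sec:Y}

In the notation of the proof of Theorem~\ref{thm:main}, let $\mathbf Y_\alpha:=M_m/M_{m-1}$. Let $T_\alpha\in\SIT(\alpha)$ be filled with $1,\dots,n$ row by row from the bottom. The indecomposability argument below follows the one given for $\V_\alpha$ in \cite{BBSSZ2}.

\begin{theorem}
The module $\mathbf Y_\alpha$ does not depend on the numbering of the $\QQ_k$. It is indecomposable, and $\ch([\mathbf Y_\alpha])=\YS_\alpha$.
\end{theorem}

\begin{proof}
If $T\in\SIT(\alpha)$ and $T\ne T_\alpha$, then some $i$ is strictly above $i+1$. In that case $i+1$ is not in the first column, so $s_iT\in\SIT(\alpha)$ and $\pi_i\cdot s_iT=T$. Since $\rw(s_iT)$ has more inversions than $\rw(T)$, induction shows that $T_\alpha$ generates $\V_\alpha$. Hence $B_m$ is the set $B_k$ that contains $T_\alpha$, whatever the numbering.

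The entries $\le t$ of $T_\alpha$ form a tableau $T_\gamma\in\SET(\gamma)$ for some $\gamma\models t$. By (R1) and Lemma~\ref{lem:SET}, the entries $\le t$ of $\Pt(\rw(T_\alpha))$ fill $\lambda(\gamma)$. So $\Pt(\rw(T_\alpha))$ and $T_\alpha$ have the same column sets. As $T_\alpha\in\SYCT(\alpha)$, we get $\beta(\rw(T_\alpha))=\alpha$, and thus $\ch([\mathbf Y_\alpha])=\YS_\alpha$.

Let $f$ be an endomorphism of $\mathbf Y_\alpha$. For $i\notin\mathrm{set}(\alpha)$, the vector $f(T_\alpha)$ is fixed by $\pi_i$, and the image of $\pi_i$ is spanned by the $T\in B_m$ with $i\notin\Des_L(\rw(T))$. So $f(T_\alpha)$ involves only tableaux $T$ with $\Des_L(\rw(T))\subseteq\mathrm{set}(\alpha)$. For $2\le j\le l$, all entries smaller than $T(j,1)$ lie below row $j$, so $T(j,1)-1\in\Des_L(\rw(T))$. This forces $T(j,1)-1=\alpha_1+\cdots+\alpha_{j-1}$ for all $j$, and hence $T=T_\alpha$. Since $T_\alpha$ generates $\mathbf Y_\alpha$, the map $f$ is a scalar. Therefore $\mathbf Y_\alpha$ is indecomposable.
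\end{proof}

\section{Remarks on related work}\label{sec:remarks}

\noindent
(1) Mason's insertion commutes with column sorting \cite{Mason1}, so $\hP(w)$ is the insertion tableau used in \cite{LO}. By Proposition~\ref{prop:class}, our classes are then the equivalence classes of the relation $\simeq_M$ of that paper. In particular, Lemma~\ref{lem:closed}(2) reproves \cite[Lemma 4.3]{LO}, and $\mathbf Y_\alpha$ is the module of Lee and Oh. This identification was not used above. Taking characteristics in Theorems~\ref{thm:main} and~\ref{thm:X} reproves the positivity statements of \cite{AHM} and \cite{MN}. We have not revisited the further results on $\mathbf Y_\alpha$ in \cite[Sections 5.2 and 5.3]{LO}.

\smallskip\noindent
(2) The shapes of Mason's tableaux encode the keys of Lascoux and Sch\"utzenberger \cite{LS,Mason2}, which were originally defined by factoring a tableau into columns. Lemma~\ref{lem:insert} is in that spirit, although we know of no earlier statement of it. Lemma~\ref{lem:closed}(2) is a relative of the restrictions of the Robinson--Schensted--Knuth correspondence that underlie Lascoux's nonsymmetric Cauchy identity \cite{Lascoux,AE}. Lapointe and Pena \cite{LP} recently proved that identity with ordinary insertion, using a different Knuth invariant, namely suprema of decreasing subwords. The division of standard Young tableaux according to the shape $\beta$ is studied through crystals in \cite{BDMS}.

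\end{document}
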